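\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbf{P}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\SP}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{eg}[theo]{Example}

\title{The symmetry rank of hyperk\"ahler metrics}
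\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the largest number of commuting Killing fields of a Riemannian metric with holonomy $\SP(n)$.
Tri-Hamiltonian abelian actions have rank at most $n$, and the rigid c-map produces $2n$ commuting triholomorphic Killing fields.
We show that the true maximum is $3n-2\sqrt{2n}+O(1)$, and we find its exact value for every $n\ge2$.
The upper bound is obtained by filtering Hamiltonians by their order of vanishing and comparing degrees on a twistor line.
It is attained by explicit metrics, which couple a rigid c-map space to a flat space through a system of quadrics and at most one cubic.
\end{abstract}

\section{Introduction}

\subsection{Background}

Many of the hyperk\"ahler metrics known in closed form were found by imposing an abelian group of symmetries.
Each additional commuting Killing field removes one variable from the equations.
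This paper is about how many such fields a $4n$-dimensional metric can have before its holonomy is forced to drop below $\SP(n)$.
The question is the local maximal symmetry rank problem for this holonomy group.

The answer is known for tri-Hamiltonian actions, that is, those with an invariant moment map.
The three K\"ahler forms then vanish on the orbits, and the rank is at most $n$, see \cite[Lemma 4.1]{Bie} and \cite[Proposition 1]{DS}.
The metrics of rank $n$ are described locally by the Legendre transform \cite{HKLR,PP,Bie}.

Without an invariant moment map, one can do better.
The rigid c-map \cite{CFG,Cor,Fre} puts a hyperk\"ahler metric on the total space of a flat symplectic bundle over a special K\"ahler manifold.
The translations along its fibres are $2n$ commuting triholomorphic Killing fields, of which the Legendre transform only uses a Lagrangian half \cite[\S3.4]{Hit13}.
When the base is conic, there is one more commuting Killing field, which rotates the complex structures \cite{MacSw}, \cite[\S5]{ManSa}.
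To our knowledge, no irreducible example of larger rank has appeared, and the maximal rank has not been determined.

\subsection{Main results}

Write the positive integer $n$ uniquely as
\begin{equation}\label{eq:sl}
n=\frac{s(s+3)}{2}+\ell,\qquad 0\le \ell\le s+1,
\end{equation}
and put
\begin{equation}\label{eq:r}
r(n)=3n-2s-\nu,\qquad \nu=\min\{\lceil \ell/2\rceil,2\}.
\end{equation}
Thus $r(n)=3n-2\sqrt{2n}+O(1)$, and the first values are
\[
\begin{array}{c|ccccccccc}
n&2&3&4&5&6&7&8&9&10\\ \hline
r(n)&4&6&9&11&13&16&18&21&23
\end{array}
\]

\begin{theo*}
Let $n\ge2$.
Among hyperk\"ahler $4n$-manifolds with restricted holonomy $\SP(n)$, the largest dimension of an abelian algebra of triholomorphic Killing fields is $r(n)$.
The largest dimension of an abelian algebra of arbitrary Killing fields is $r(n)$ for $n\ge4$, and $2n+1$ for $n=2,3$.
\end{theo*}

This is proved as Theorem \ref{th:main}.
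In particular, from dimension $16$ onwards there are irreducible metrics with more commuting triholomorphic Killing fields than the rigid c-map provides.
Manifolds are not assumed to be complete, and we make no claim of completeness for our examples.

The upper bound combines two ideas.
The first is that a real subspace of a quaternionic vector space is encoded by a sheaf on the Riemann sphere.
This is due to Quillen \cite{Qui} and Pantilie \cite{Pan}, and we apply it to the tangent space of an orbit.
The second is the theory of higher fundamental forms \cite{GH}, which we apply to the image of the complex moment map.
Triholomorphic Killing fields in excess of $2n$ come from nonlinear relations among Hamiltonians, and we show that a relation of order $j$ uses up at least $j-1$ quaternionic dimensions.

For the lower bound, we realise any prescribed system of homogeneous polynomial relations.
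We use the method of patching Darboux coordinates on the twistor space from \cite{HKLR,IR}.
In our case the twistor lines can be written down explicitly.

\subsection{Outline}

Notation and some elementary lemmata are collected in \S\ref{sec:prelim}.
In \S\ref{sec:upper}, we introduce the osculating filtration and derive the upper bound.
In \S\ref{sec:examples}, we construct the examples and compute their holonomy.
The two parts are put together in \S\ref{sec:rank}.

\section{Preliminaries and conventions}\label{sec:prelim}

Throughout, $(M,g,I,J,K)$ is a connected hyperk\"ahler manifold of dimension $4n$, with $g$ positive definite and K\"ahler forms $\omega_1=g(I\cdot,\cdot)$, $\omega_2=g(J\cdot,\cdot)$, $\omega_3=g(K\cdot,\cdot)$.
As $g$ is Ricci-flat, it is real-analytic, and so are its Killing fields.
We may therefore replace $M$ by a small ball whenever convenient.

\subsection{The twistor family}

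For a Laurent polynomial $u(\zeta)$ whose coefficients are functions or forms, we set $u^*(\zeta)=\overline{u(-1/\bar\zeta)}$, and we call $u$ \emph{real} if $u^*=u$.
The K\"ahler forms assemble into the real Laurent polynomial
\begin{equation}\label{eq:Omega}
\Omega(\zeta)=\zeta^{-1}(\omega_2+\I\omega_3)-2\omega_1-\zeta(\omega_2-\I\omega_3).
\end{equation}
At any point, there is a complex coframe $\sigma_a,\sigma'_a$ in which $\Omega(\zeta)$ takes the \emph{standard form}
\begin{equation}\label{eq:std}
\sum_{a=1}^n\Big(\zeta^{-1}\sigma_a\wedge\sigma'_a-\I(\sigma_a\wedge\bar\sigma_a+\sigma'_a\wedge\bar\sigma'_a)-\zeta\,\bar\sigma_a\wedge\bar\sigma'_a\Big).
\end{equation}
We will use the following well-known converse, cf.\ \cite{HKLR}.

\begin{lemma}\label{lem:recog}
Let $\omega_1,\omega_2,\omega_3$ be closed real $2$-forms on a $4n$-manifold such that \eqref{eq:Omega} has rank at most $2n$ for all $\zeta\in\C^\times$.
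If $\Omega(\zeta)$ has the standard form at some point, then the $\omega_a$ define a hyperk\"ahler structure near that point.
\end{lemma}

\begin{proof}
The $\omega_a$ are non-degenerate near the point.
The rank condition at $\zeta=1,\I$ and in the limit $\zeta\to0$ says that $I=\omega_3^{-1}\omega_2$, $J=\omega_1^{-1}\omega_3$ and $K=\omega_2^{-1}\omega_1$ square to $-1$.
As $IKJ=1$, we obtain an almost hyperhermitian structure, whose metric is positive by continuity.
An almost hyperhermitian structure with three closed fundamental forms is hyperk\"ahler \cite[Lemma 6.8]{Hit87}.
\end{proof}

Let $E$ be the $(1,0)$-tangent bundle of $I$, with its parallel symplectic form $\eps=\omega_2+\I\omega_3$.
For a complex tangent vector $X$, put
\begin{equation}
X_\zeta=X^{1,0}-\zeta KX^{0,1}\in E,
\qquad\text{so that}\qquad
\eps(X_\zeta,Y_\zeta)=\zeta\,\Omega(\zeta)(X,Y).
\end{equation}
This identifies $T_xM\otimes\C$ with the space of sections of $E_x(1)=E_x\otimes\cO(1)$ over $\Pj^1$.
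The kernel of $X\mapsto X_\zeta$ is the $(0,1)$-tangent bundle of a complex structure $I_\zeta$.
Dually, the map
\begin{equation}\label{eq:dual}
E_x(-1)\longrightarrow (T^*_xM\otimes\C)\otimes\cO,\qquad e\longmapsto\big(X\mapsto\eps(e,X_\zeta)\big),
\end{equation}
is an isomorphism onto the subbundle of $(1,0)$-forms for $I_\zeta$.
Finally, the antilinear map $\kappa e=K\bar e$ of $E$ satisfies
\begin{equation}\label{eq:kappa}
(\bar X)_\zeta=-\zeta\,\kappa\big(X_{-1/\bar\zeta}\big),
\qquad
\eps(e,\kappa e)=2\I\,g(e,\bar e).
\end{equation}
In particular, $\eps$ is non-degenerate on every $\kappa$-invariant subspace.

\subsection{Killing fields and Hamiltonians}

Let $v$ be a triholomorphic Killing field, possibly complex.
Then $\nabla v$ commutes with $I,J,K$, and its restriction $A_v$ to $E$ satisfies
\begin{equation}\label{eq:Av}
\nabla_X(v_\zeta)=A_vX_\zeta .
\end{equation}
Locally $\iota_v\Omega(\zeta)=\dif h_v(\zeta)$, where the \emph{Hamiltonian} $h_v$ involves only the powers $\zeta^{-1},1,\zeta$.
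We also write $\mu_v(\zeta)=\zeta h_v(\zeta)$.
This function is $I_\zeta$-holomorphic, and $\dif\mu_v(\zeta)(X)=\eps(v_\zeta,X_\zeta)$.
By the Cartan formula, two such fields $v,w$ commute if and only if the Poisson bracket
\begin{equation}
Q_\zeta(v,w)=\eps(v_\zeta,w_\zeta)
\end{equation}
is constant on $M$ for every $\zeta$.

\begin{lemma}\label{lem:ham}
Let $h(\zeta)=\zeta^{-1}h_{-1}+h_0+\zeta h_1$ be $I_\zeta$-holomorphic for all $\zeta\in\C^\times$.
Then $h$ is the Hamiltonian of a unique complex triholomorphic Killing field $v$, and $h^*$ is the Hamiltonian of $\bar v$.
\end{lemma}

\begin{proof}
By \eqref{eq:dual}, at each point $\zeta\,\dif h(\zeta)$ is a section of $E_x(-1)\otimes\cO(2)=E_x(1)$.
Hence $\dif h(\zeta)=\iota_v\Omega(\zeta)$ for a unique complex vector field $v$.
This field preserves the three K\"ahler forms, and therefore the metric.
The last claim holds because $\Omega$ is real.
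\end{proof}

For $e,e'\in E$, let $e\odot e'$ denote the endomorphism $\frac12\big(\eps(e',\cdot)e+\eps(e,\cdot)e'\big)$.

\begin{lemma}\label{lem:hess}
Let $v,w_1,\dots,w_k$ be triholomorphic Killing fields.
Suppose that, for one value of $\zeta$, we have $\mu_v(\zeta)=\chi\big(\mu_{w_1}(\zeta),\dots,\mu_{w_k}(\zeta)\big)$ with $\chi$ holomorphic.
Then
\begin{equation}
A_v-\sum_a(\partial_a\chi)A_{w_a}=\sum_{a,b}(\partial_a\partial_b\chi)\,(w_a)_\zeta\odot(w_b)_\zeta .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating the relation gives $v_\zeta=\sum_a(\partial_a\chi)(w_a)_\zeta$.
Now differentiate once more and use \eqref{eq:Av}.
\end{proof}

\subsection{De Rham factors}

In the local de Rham decomposition of $M$, we count the flat part as a single factor.
Let $\Pi$ be the orthogonal projection onto a sum of factors.
It is parallel, commutes with $I,J,K$, and is preserved by every Killing field $v$.
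Hence $\Pi$ commutes with $A_v$.
Moreover, $\Pi v$ is a Killing field of the corresponding factors, with $A_{\Pi v}=\Pi A_v$.

Given an abelian algebra $V$ of triholomorphic Killing fields, we write $\cA_x=\{A_v(x)\mid v\in V_\C\}$.

\begin{lemma}\label{lem:deRham}
Suppose that $e\odot e\in\cA_x$ for some non-zero $e\in E_x$.
Then $M$ is not flat, and $e$ is tangent to a single factor.
If also $e\odot e'\in\cA_x$, then $e'$ is tangent to the same factor.
\end{lemma}

\begin{proof}
If $M$ is flat, the skew endomorphisms $\nabla v$, $v\in V$, commute.
Then $\cA_x$ consists of diagonalisable maps, whereas $e\odot e$ is nilpotent and non-zero.

Every $\Pi$ preserves the image $\C e$ of $e\odot e$, so $e$ lies in one factor.
Let $\Pi$ project onto the other factors.
Commutation with $e\odot e'$ gives $\eps(e,\cdot)\Pi e'=\eps(\Pi e',\cdot)e$.
Thus $\Pi e'\in\C e$, and $\Pi e'=\Pi^2e'=0$.
\end{proof}

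If $M$ has a single factor and is not flat, then it is not locally symmetric, since it is Ricci-flat.
By Berger's theorem \cite{Ber}, its restricted holonomy is then $\SP(n)$.

\section{The osculating filtration}\label{sec:upper}

In this section, we bound the dimension of an abelian algebra $V$ of triholomorphic Killing fields.
We assume only that $V$ contains no non-zero parallel field.
The geometric constraints are obtained in Lemmata \ref{lem:lin} and \ref{lem:filt}, and they are optimised in Proposition \ref{pr:upper}.

\subsection{Sheaves on a twistor line}

The forms $Q_\zeta$ define a morphism $V_\C\otimes\cO\to V_\C^*\otimes\cO(2)$ on $\Pj^1$.
Its kernel $\cN$ is a subbundle, and it does not depend on any point of $M$.
For each $x\in M$, we also have the evaluation map
\begin{equation}
\ev_x\colon V_\C\otimes\cO\longrightarrow E_x(1),\qquad v\longmapsto v_\zeta(x).
\end{equation}
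Fix a point $x$ at which the generic rank of $\ev_x|_\cN$ is maximal, and call this rank $k$.
Let $\cV$ be the image sheaf of $\ev_x$, and let $\cK\subseteq\cN$ be its kernel.
Let $\cI\subseteq E_x(1)$ be the subbundle of rank $k$ generated by $\ev_x(\cN)$.

\begin{lemma}\label{lem:lin}
The bundle $\cI$ is a sum of line bundles of degree at most $0$.
Moreover,
\begin{equation}\label{eq:lin}
\dim V\le 2n-k+\rk\cK,\qquad -\deg\cK\le 2n-2k.
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $\cN$, for generic $\zeta$ the subspace $\cI_\zeta\subseteq\cV_\zeta$ is $\eps$-orthogonal to $\cV_\zeta$.
In particular, it is isotropic and $\rk\cV\le2n-k$.
This gives the first inequality.

For $\mathcal S=\cI$ or $\cV$, let $\mathcal S^c\subseteq E_x$ be the space of vectors that lie in $\mathcal S_\zeta$ for all but finitely many $\zeta$.
Since $V$ is real, \eqref{eq:kappa} shows that $\mathcal S^c$ is $\kappa$-invariant, so $\eps$ is non-degenerate on it.
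A subsheaf of $E_x(1)$ is a sum of line bundles of degree at most $1$, and each summand of degree $1$ has the form $e\otimes\cO(1)$.
Thus $\mathcal S$ has at most $\dim\mathcal S^c$ summands of degree $1$.

As $\cI$ is isotropic, $\cI^c=0$, which proves the first claim.
For generic $\zeta$, the isotropic space $\cI_\zeta$ lies in the symplectic complement of $\cV^c$, so $2k\le2n-\dim\cV^c$.
Therefore $-\deg\cK=\deg\cV\le\dim\cV^c\le2n-2k$.
\end{proof}

\subsection{Fundamental forms}

Normalise all Hamiltonians to vanish at $x$.
For $j\ge2$, let $\cK^j\subseteq\cN$ be the sheaf of local sections $v(\zeta)$ such that, for every $\zeta$, the function $\mu_{v(\zeta)}(\zeta)$ vanishes to order at least $j$ at $x$.
Each $\cK^j$ is the kernel of a morphism of vector bundles on $\Pj^1$, and hence a subbundle.
We call
\begin{equation}
\cK=\cK^2\supseteq\cK^3\supseteq\cK^4\supseteq\cdots
\end{equation}
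the \emph{osculating filtration}.

\begin{lemma}\label{lem:filt}
We have $\cK^j=0$ for large $j$.
For each $j\ge2$, there is an injective morphism of sheaves
\begin{equation}
\cK^j/\cK^{j+1}\longrightarrow\Sym^j\cI\otimes\cO(2-2j).
\end{equation}
\end{lemma}

\begin{proof}
The Taylor term of degree $j$ at $x$ defines a morphism
\begin{equation}\label{eq:taylor}
\cK^j\longrightarrow\Sym^j(T^*_xM\otimes\C)\otimes\cO(2)
\end{equation}
with kernel $\cK^{j+1}$.
Let $\zeta$ be generic.
By the choice of $x$, the $I_\zeta$-holomorphic functions $\mu_v(\zeta)$, $v\in\cN_\zeta$, define a map of constant rank $k$ near $x$.
So they are all holomorphic functions of $k$ among them.
Under \eqref{eq:dual}, the differentials at $x$ of these $k$ functions span the fibre of $\cI(-2)\subseteq E_x(-1)$.
It follows that \eqref{eq:taylor} takes values in the subbundle $\Sym^j(\cI(-2))\otimes\cO(2)$ for generic $\zeta$, and hence for all $\zeta$.

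The filtration eventually becomes constant.
Let $v(\zeta)=\sum_iv_i\zeta^i$ be a polynomial section of its limit.
By analyticity, $\mu_{v(\zeta)}(\zeta)$ vanishes identically, so $v(\zeta)_\zeta=0$ on $M$.
By \eqref{eq:Av}, $A_{v(\zeta)}=0$ for all $\zeta$.
The real and imaginary parts of each $v_i$ are then parallel elements of $V$, and so they vanish.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{pr:upper}
If $V$ contains no non-zero parallel field, then $\dim V\le r(n)$.
\end{prop}

\begin{proof}
Put $d_j=\rk(\cK^j/\cK^{j+1})$.
By Lemmata \ref{lem:lin} and \ref{lem:filt}, this quotient embeds in a sum of $\binom{k+j-1}{j}$ line bundles of degree at most $2-2j$.
Its degree is therefore at most $(2-2j)d_j$, and \eqref{eq:lin} gives
\begin{equation}\label{eq:constraints}
d_j\le\binom{k+j-1}{j},\qquad
k+\sum_{j\ge2}(j-1)d_j\le n,\qquad
\dim V\le2n-k+\sum_{j\ge2}d_j .
\end{equation}
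Let $c=n-k-\sum_j(j-1)d_j\ge0$ and $D=c+\sum_{j\ge3}(j-2)d_j$.
The last inequality reads $\dim V\le3n-2k-D$, so we must show that $2k+D\ge2s+\nu$.
Write $N_k=k(k+3)/2$.
Since $k+d_2\le N_k$, we have
\begin{equation}\label{eq:D}
n-N_k\le c+\sum_{j\ge3}(j-1)d_j\le2D .
\end{equation}

If $k>s$, the claim follows from $\nu\le2$.

If $2\le k\le s$, then $N_s-N_k\ge4(s-k)$.
So \eqref{eq:D} gives $D\ge2(s-k)+\lceil\ell/2\rceil$, as required.

If $k=0$, all $d_j$ vanish, and $D=n\ge2s+\ell$.

If $k=1$, then $d_3\le1$, while $j-1\le\frac32(j-2)$ for $j\ge4$.
So \eqref{eq:D} improves to $n-2\le(3D+1)/2$.
Using $s^2-3s+4\ge2$ and $2\ell+2>3\nu$, we get
\[
3(2+D)\ge2n+1=s^2+3s+2\ell+1>3(2s+\nu-1).
\]
Thus $2+D\ge2s+\nu$ in this case as well.
\end{proof}

\section{The rigid c-map and its polynomial deformations}\label{sec:examples}

In this section, we construct the metrics that attain the bounds.
The conic rigid c-map handles arbitrary Killing fields for $n=2,3$ (Proposition \ref{pr:conic}).
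All other cases come from a construction that realises prescribed relations among Hamiltonians (Propositions \ref{pr:metric}, \ref{pr:fields} and \ref{pr:irred}).

\subsection{The conic rigid c-map}

\begin{prop}\label{pr:conic}
For $n=2,3$, there is a hyperk\"ahler metric with holonomy $\SP(n)$ and $2n+1$ commuting Killing fields.
\end{prop}

\begin{proof}
Near the point $o=(0,\dots,0,1)\in\C^n$, consider the prepotential
\begin{equation}
F=-\frac{\I}{4}\sum_az_a^2+\frac{z_1^2z_{n-1}}{z_n},
\end{equation}
and denote its derivatives by subscripts.
With real fibre coordinates $\theta_a,\tilde\theta_a$, its rigid c-map is given by $\Omega(\zeta)=\sum_a\dif\Xi_a\wedge\dif\tilde\Xi_a$, where
\begin{equation}
\Xi_a=\theta_a+\zeta^{-1}z_a-\zeta\bar z_a,\qquad
\tilde\Xi_a=\tilde\theta_a+\zeta^{-1}F_a-\zeta\bar F_a .
\end{equation}
The terms in $\zeta^{\pm2}$ cancel.
Over $o$, we have the standard form with $\sigma_a=\dif z_a$ and $\sigma'_a=\dif\tilde\theta_a+\frac\I2\dif\theta_a$, so Lemma \ref{lem:recog} applies.

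The $2n$ fibre translations are triholomorphic, with Hamiltonians $\Xi_a,\tilde\Xi_a$.
As $F$ is homogeneous of degree $2$, the flow $z\mapsto e^{\I\tau}z$ takes $\Omega(\zeta)$ to $\Omega(e^{-\I\tau}\zeta)$.
It is therefore isometric, and it commutes with the translations.
Up to sign, its generator is the horizontal lift used in \cite{MacSw} and \cite[\S5.2]{ManSa}.

It remains to prove irreducibility.
Let $e_a\in E$ be the $(1,0)$-part of the field with Hamiltonian $\Xi_a$.
By Lemma \ref{lem:hess} at $\zeta=0$, the maps $B_a=\sum_{b,c}F_{abc}\,e_b\odot e_c$ lie in $\cA_x$ for all $x$.
Over $o$, they span the same space as $e_1\odot e_1$ and $e_1\odot e_{n-1}$.
By Lemma \ref{lem:deRham}, the metric is not flat, and over $o$ the vectors $e_1,\dots,e_{n-1}$ are tangent to one factor.
Let $\Pi$ project onto the product $M''$ of the other factors.

By homogeneity, the images of the $B_a$ lie in $U=\{\sum_bc_be_b\mid\sum_bc_bz_b=0\}$.
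They span $U$ over $o$, and hence nearby.
So $\Pi$ restricts to a projection of the bundle $U$.
This projection vanishes over $o$, and hence nearby.
Consequently $\Pi e_b=z_b\,e$ for some section $e$ of $E$.

The forms $\dif z_b\circ\Pi=z_b\,\eps(e,\cdot)$ are pulled back from $M''$.
Wherever $e\ne0$, their ratio $z_1/z_n$ is thus a function on $M''$.
However, $\dif(z_1/z_n)\circ\Pi=0$ and $z_1/z_n$ is not constant.
So $e=0$.
The $e_b$ span a Lagrangian subspace, so together with the $\kappa e_b$ they span $E$.
It follows that $\Pi=0$.
\end{proof}

\subsection{Prescribing relations}

The data of the construction are an integer $k\ge1$, a number $\delta\in\{0,1\}$, and linearly independent real homogeneous polynomials $f_b(p_1,\dots,p_k)$ of degrees $j_b\ge2$.
The index $a$ runs from $1-\delta$ to $k$, and we put
\begin{equation}
n=k+\delta+\sum_b(j_b-1).
\end{equation}
On $\R^{4n}$ we use the coordinates $t_a,x_a\in\R$, $z_a\in\C$, and $u_{b,m}\in\C$ for $2-j_b\le m\le j_b-1$.
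We always evaluate polynomials on the real Laurent polynomials
\begin{equation}
p_a(\zeta)=\zeta^{-1}z_a+x_a-\zeta\bar z_a .
\end{equation}
Square brackets, as in $[\,\cdot\,]_{\ge1}$, select the indicated powers of $\zeta$.
The index $b$ is suppressed when we deal with a single polynomial $f$ of degree $j$.

For $2-j\le m\le j-1$, define
\begin{equation}\label{eq:y}
y^0_m=u_m+(-1)^m\zeta\,\bar u_{1-m}-[\zeta^mf]_{\ge1},
\qquad
y^\infty_m=y^0_m+\zeta^mf .
\end{equation}
Then $y^0_m$ has no negative powers of $\zeta$, and $y^\infty_m$ has no powers above $1$.
Since $f^*=f$, we find
\begin{equation}\label{eq:yreal}
(y^0_m)^*=(-1)^{m+1}\zeta^{-1}y^\infty_{1-m}.
\end{equation}
The signs $(-1)^m$ sum to zero over the range of $m$, so we may set
\begin{equation}
Y=\sum_m(-1)^m\zeta^{-m}y^0_m=\sum_m(-1)^m\zeta^{-m}y^\infty_m .
\end{equation}
This is real by \eqref{eq:yreal}.
Next, define
\begin{gather}
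\psi_a=\I\Big(2p_a+\delta(\zeta-\zeta^{-1})\,\partial_a(p_0^2p_1)-\sum_bY_b\,\partial_af_b\Big),\label{eq:psi}\\
\xi^0_a=t_a-[\psi_a]_{\ge1}-\tfrac12[\psi_a]_0,
\qquad
\xi^\infty_a=\xi^0_a+\psi_a .
\end{gather}
As $\psi_a^*=-\psi_a$, we have $(\xi^0_a)^*=\xi^\infty_a$.
Here $\xi^0_a$ has no negative powers of $\zeta$, and $\xi^\infty_a$ has no positive ones.
The first two terms of \eqref{eq:psi} describe the rigid c-map of a prepotential of degree at most $3$.
The last term couples it to the coordinates $u_{b,m}$.

\begin{prop}\label{pr:metric}
For $\bullet\in\{0,\infty\}$, let
\begin{equation}\label{eq:Theta}
\Omega^\bullet(\zeta)=\sum_a\dif\xi^\bullet_a\wedge\dif p_a
+\frac{\I}{2\zeta}\sum_{b,m}(-1)^m\,\dif y^\bullet_{b,m}\wedge\dif y^\bullet_{b,1-m}.
\end{equation}
Then $\Omega^0=\Omega^\infty$, and this form defines a hyperk\"ahler structure on a ball $M$ around the origin.
\end{prop}

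\begin{proof}
By \eqref{eq:y}, passing from $0$ to $\infty$ changes the second sum by $\I\sum_b\dif Y_b\wedge\dif f_b$.
It changes the first sum by $\sum_a\dif\psi_a\wedge\dif p_a$.
The first two terms of \eqref{eq:psi} form a gradient in $p$ and do not contribute to this.
The last term contributes $-\I\sum_b\dif Y_b\wedge\dif f_b$.
Hence $\Omega^0=\Omega^\infty$.

The form $\Omega^0$ has no powers of $\zeta$ below $-1$, and $\Omega^\infty$ has none above $1$.
Moreover, $(\Omega^0)^*=\Omega^\infty$ by \eqref{eq:yreal}.
So the common value has the shape \eqref{eq:Omega}, with closed real forms $\omega_1,\omega_2,\omega_3$.
It is built from the differentials of $2n$ functions, so its rank is at most $2n$.

At the origin, the nonlinear terms do not contribute.
There we obtain the standard form, with the pairs $(\sigma,\sigma')$ given by
\[
\Big(\tfrac1{\sqrt2}\,\dif(t_a-\I x_a),\ \sqrt2\,\dif z_a\Big),
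\qquad
\big(\I(-1)^m\dif u_{b,m},\ \dif u_{b,1-m}\big)\quad(1\le m\le j_b-1).
\]
We conclude by Lemma \ref{lem:recog}.
\end{proof}

For each $\zeta\in\C^\times$, the form $\Omega(\zeta)$ has rank exactly $2n$ on $M$.
So $\xi^0_a$, $p_a$, $y^0_{b,m}$ are local $I_\zeta$-holomorphic coordinates in which it has constant coefficients.

\subsection{The Killing fields}

\begin{prop}\label{pr:fields}
The metric of Proposition \ref{pr:metric} has an abelian algebra $V$ of triholomorphic Killing fields with
\begin{equation}\label{eq:dimV}
\dim V=k+2\delta+\sum_b(2j_b-1)=3n-2k-\delta-\sum_b(j_b-2).
\end{equation}
The evaluation of $V$ at the origin is injective.
\end{prop}

\begin{proof}
The functions $p_a$ are the Hamiltonians of the fields $w_a=\partial_{t_a}$.

To find more, extend the range of $m$ at both ends by setting
\[
y^0_j=-\zeta^jf,\qquad y^\infty_j=0,\qquad y^0_{1-j}=0,\qquad y^\infty_{1-j}=\zeta^{1-j}f .
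\]
The identity $y^\infty_m-y^0_m=\zeta^mf$, the bounds on the powers of $\zeta$, and \eqref{eq:yreal} all continue to hold.
For $|m|\le j-1$, we can therefore define
\begin{equation}
h_m=\zeta^{-1}y^0_{m+1}-y^0_m=\zeta^{-1}y^\infty_{m+1}-y^\infty_m .
\end{equation}
The first expression has no powers below $-1$, and the second has none above $1$.
By Lemma \ref{lem:ham}, $h_m$ is the Hamiltonian of a triholomorphic Killing field $v_m$.
From \eqref{eq:yreal} we get $h_m^*=(-1)^mh_{-m}$.
We record that a telescoping sum gives
\begin{equation}\label{eq:relation}
\sum_{|m|\le j-1}\zeta^{-m}h_m(\zeta)=-f(p(\zeta)).
\end{equation}
If $\delta=1$, the same reasoning applies to the real Hamiltonian
\begin{equation}\label{eq:extra}
h=\xi^0_0+\I p_0+2\I\zeta p_0p_1=\xi^\infty_0-\I p_0+2\I\zeta^{-1}p_0p_1 .
\end{equation}

Each $h_{b,m}$ is a linear function of the coordinates $y^0$ plus a function of $p_1,\dots,p_k$.
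The only Hamiltonian that involves a coordinate $\xi^0_a$ is $h$, and it only involves $\xi^0_0$.
By \eqref{eq:Theta}, all Poisson brackets among the $p_a$, the $h_{b,m}$ and $h$ are thus constant.
So the corresponding fields commute.
Their span is closed under conjugation, and we let $V$ be its real part.

It remains to check independence at the origin.
There $\dif y^0_j=\dif y^0_{1-j}=0$, and
\[
\sum_mc_m\,\dif h_m=\sum_{m=2-j}^{j-1}(\zeta^{-1}c_{m-1}-c_m)\,\dif y^0_m .
\]
This vanishes for all $\zeta$ only if all the constants $c_m$ are zero.
The forms $\dif p_a$ and $\dif h$ are independent of each other and of the $\dif y^0_{b,m}$.
\end{proof}

\subsection{Holonomy}

\begin{prop}\label{pr:irred}
Suppose that the monomials $p_1p_a$, $1\le a\le k$, are among the $f_b$.
Then the metric of Proposition \ref{pr:metric} has holonomy $\SP(n)$.
\end{prop}

\begin{proof}
We first show that a nontrivial splitting would produce a parallel field.
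Apply Lemma \ref{lem:hess} to the relations \eqref{eq:relation} for $f=p_1p_a$.
It shows that $(w_1)_\zeta\odot(w_a)_\zeta\in\cA_x$ for $1\le a\le k$ and $\zeta\ne0$.
If $\delta=1$, then $\zeta h$ takes the value $\I z_0(1+2z_1)$ at $\zeta=0$.
So the same holds for $a=0$ and $\zeta=0$.
By Lemma \ref{lem:deRham}, the metric is not flat, and all $w_a$ are tangent to one factor.
Let $\Pi$ project onto the other factors.
We must show that $\Pi=0$.

We have $\Pi w_a=0$, and so $\Pi A_{w_a}=0$.
Lemma \ref{lem:hess} and \eqref{eq:relation} now give $\sum_m\zeta^{-m}\Pi A_{v_{b,m}}=0$ for all $\zeta$, whence $\Pi A_{v_{b,m}}=0$.
The field with Hamiltonian \eqref{eq:extra} is treated in the same way, at $\zeta=0$.
Thus $\Pi v$ is parallel for every $v\in V$.

Suppose that all these parallel fields vanish.
Then the image of $\Pi$ is annihilated by every $\dif h_v(\zeta)$.
At the origin, this places it in the span of the $w_a$, and so $\Pi=0$.
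It is therefore enough to show that every parallel section $e$ of $E$ with $\Pi e=e$ is zero.

Given such a section, the form $\alpha_\zeta(X)=\eps(e,X_\zeta)$ is parallel.
So $\alpha_\zeta=\dif\eta(\zeta)$, where $\eta(\zeta)=\eta_0+\zeta\eta_1$ vanishes at the origin.
For $\zeta\ne0$, the form $\alpha_\zeta$ has type $(1,0)$ for $I_\zeta$ and vanishes on the $w_a$.
Hence
\begin{equation}
\alpha_\zeta=\sum_a\beta_a\,\dif p_a+\sum_{b,m}\lambda_{b,m}\,\dif y^0_{b,m},
\end{equation}
with $m$ in its original range $2-j_b\le m\le j_b-1$.
The fields $v_{b,m}$ annihilate the $p_a$, and they act on the coordinates $y^0$ by constant translations that span all directions.
The functions $\alpha_\zeta(v)=\eps(e,(\Pi v)_\zeta)$ are constant on $M$, so the $\lambda_{b,m}$ depend only on $\zeta$.
At the origin, the coefficients of $\dif u_{b,m}$ and $\dif\bar u_{b,1-m}$ in $\alpha_\zeta$ are $\lambda_{b,m}$ and $\pm\zeta\lambda_{b,m}$.
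Both are polynomials in $\zeta$ of degree at most $1$.
So the $\lambda_{b,m}$ are constants.

Put $\chi=\eta-\sum\lambda_{b,m}y^0_{b,m}$.
Its differential lies in the span of the $\dif p_a(\zeta)$.
For each $j\ge1$, its Taylor term of degree $j$ at the origin is therefore $P_j(p(\zeta);\zeta)$, where $P_j(\,\cdot\,;\zeta)$ is a homogeneous polynomial of degree $j$.
We treat $z,x,\bar z$ as independent variables in this identity.
The function $\chi$ has no negative powers of $\zeta$.
Setting $x=\bar z=0$, we see that the coefficients of $P_j$ lie in $\zeta^j\C[\zeta]$.

On the other hand, $\chi-\sum\lambda_{b,m}\zeta^mf_b=\eta-\sum\lambda_{b,m}y^\infty_{b,m}$ has no powers of $\zeta$ above $1$.
Setting $z=x=0$, we see that the coefficients of
\begin{equation}
P_j-\sum_{b\,:\,j_b=j}\ \sum_m\lambda_{b,m}\zeta^mf_b
\end{equation}
have no powers of $\zeta$ above $1-j$.
Since $1-j<m<j$ and the $f_b$ are linearly independent, all $\lambda_{b,m}$ and all $P_j$ vanish.
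Thus $\eta=0$, and so $e=0$.
\end{proof}

\begin{eg}
Take $k=1$, $\delta=0$, and the two polynomials $p_1^2$ and $p_1^3$.
We obtain a metric in dimension $16$ with holonomy $\SP(4)$ and $1+3+5=9$ commuting triholomorphic Killing fields.
By Proposition \ref{pr:upper}, this is the lowest dimension in which an irreducible metric can have more than $2n$ of them.
\end{eg}

\section{The symmetry rank}\label{sec:rank}

In this section, we deal with the Killing fields that rotate the complex structures (Lemma \ref{lem:rot}).
We then prove the main theorem (Theorem \ref{th:main}) and restate it for torus actions (Corollary \ref{cor:torus}).

\begin{lemma}\label{lem:rot}
Let $M$ have restricted holonomy $\SP(n)$, and let $\mathfrak a$ be an abelian algebra of Killing fields, not all of them triholomorphic.
Then $\dim\mathfrak a\le2n+1$.
\end{lemma}

\begin{proof}
The parallel $2$-forms are spanned by the $\omega_a$, and $\mathfrak a$ acts on them through an abelian subalgebra of $\mathfrak{so}(3)$.
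So the triholomorphic fields form a subalgebra $V$ of codimension $1$.
After rotating the triple, we may choose $Z\in\mathfrak a$ with $\mathcal L_Z\omega_2=\omega_3$.
For $v,w\in V$, the function $\omega_2(v,w)$ is constant, and therefore $\omega_3(v,w)=Z(\omega_2(v,w))=0$.
Thus $V$ spans an $\omega_3$-isotropic subspace $V_x\subseteq T_xM$, of dimension at most $2n$.

Choose $x$ so that $\dim V_x$ is maximal, and suppose that $v\in V$ vanishes at $x$.
Then $\nabla v$ annihilates $V_x$, since $V$ is abelian.
It also takes values in $V_x$, since the rank is constant near $x$.
Being skew, it vanishes at $x$, and so $v=0$.
Hence $\dim V=\dim V_x\le2n$.
\end{proof}

\begin{theo}\label{th:main}
Let $n\ge2$, and let $M$ be a hyperk\"ahler $4n$-manifold with restricted holonomy $\SP(n)$.
\begin{enumerate}
\item An abelian algebra of triholomorphic Killing fields on $M$ has dimension at most $r(n)$.
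\item An abelian algebra of Killing fields on $M$ has dimension at most $\max\{r(n),2n+1\}$. This number is $2n+1$ for $n=2,3$, and $r(n)$ for $n\ge4$.
\end{enumerate}
Both bounds are attained for every $n\ge2$.
\end{theo}

\begin{proof}
There are no non-zero parallel vector fields on $M$, so the bounds follow from Proposition \ref{pr:upper} and Lemma \ref{lem:rot}.
By \eqref{eq:sl} and \eqref{eq:r}, we have $r(n)-2n=s(s-1)/2+\ell-\nu$.
This is zero for $n=2,3$ and positive for $n\ge4$.
In view of Proposition \ref{pr:conic}, it remains to attain the first bound.

Since $n\ge2$, we have $s\ge1$.
We choose the data of \S\ref{sec:examples} as follows.
\[
\begin{array}{c|c|c|l}
\ell&k&\delta&\text{polynomials }f_b\\ \hline
0&s&0&\text{all quadratic monomials}\\
1&s&1&\text{all quadratic monomials}\\
2&s&0&\text{all quadratic monomials, and }p_1^3\\
\ge3&s+1&0&n-k\text{ quadratic monomials, including all }p_1p_a
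\end{array}
\]
The last choice is possible because $\ell\ge3$ forces $s\ge2$, and then $k\le n-k\le k(k+1)/2$.
In each case, the resulting manifold has dimension $4n$, and
\[
2k+\delta+\sum_b(j_b-2)=2s+\nu .
\]
By Proposition \ref{pr:fields}, it has $r(n)$ commuting triholomorphic Killing fields.
By Proposition \ref{pr:irred}, its holonomy is $\SP(n)$.
\end{proof}

\begin{cor}\label{cor:torus}
Let $n\ge2$.
The torus $T^d$ acts effectively and triholomorphically on some hyperk\"ahler manifold with restricted holonomy $\SP(n)$ if and only if $d\le r(n)$.
Moreover, there are metrics with holonomy $\SP(n)$ that collapse with bounded curvature to an open manifold of dimension $4n-r(n)=n+2\sqrt{2n}+O(1)$.
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{th:main}.
In the extremal examples, $V$ acts locally freely at the origin.
A neighbourhood of the origin can thus be identified with a neighbourhood of $\{0\}\times B$ in $V\times B$, where $B$ is a small ball and $V$ acts by translations.
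The hyperk\"ahler structure is invariant, so it extends to $V\times B$.
It then descends to $(V/\Lambda)\times B$ for any lattice $\Lambda\subset V$, and subtori give all smaller values of $d$.
Scaling $\Lambda$ down leaves the curvature unchanged and collapses the manifold to $B$.
\end{proof}

\end{document}
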